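\documentclass[12pt]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Zh}{\widehat{\mathbb{Z}}^{\times}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Ka}{K^{\mathrm{alg}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
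\DeclareMathOperator{\Bo}{Bo}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf The $\eta$-Invariant of a Flat Bundle as a Limit of\\
Index Defects of Finite Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, modulo integers, the relative $\eta$-invariant of any flat
unitary bundle is a limit of the rational invariants of flat line bundles of
finite order on finite coverings. The coverings do not depend on the elliptic
operator. For algebraic holonomy they come from reduction modulo one sequence
of primes, which serves all manifolds and all bundles. We determine all
secondary invariants that are limits of this kind, and we find the limit
distribution of the rational invariants.
\end{abstract}

\section*{Introduction}

Let $A$ be a self-adjoint elliptic operator of positive order on a closed
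manifold $X$, and let $\alpha$ be a flat unitary bundle of rank $r$. Atiyah,
Patodi and Singer \cite{APS3} showed that the relative $\eta$-invariant
\[
\rho(A,\alpha)=\eta(A\otimes 1_\alpha)-r\,\eta(A)\in\R/\Z
\]
depends on $A$ only through its principal symbol. Here
$\eta(A)=\frac12(\eta_A(0)+\dim\ker A)$.

If the holonomy is finite, this invariant is rational and belongs to index
theory modulo $n$. It can be expressed through the index of Freed and Melrose
\cite{FM}. For $\alpha=\pi_!1$, where $\pi$ is a regular finite covering, Savin
and Sternin \cite{SS} identify it with the fractional part of the index defect
of a spectral boundary value problem, and they study that defect by means of
non-local problems. If the holonomy is infinite, the invariant is a real number,
and its known descriptions use differential forms \cite{APS3} or traces on von
Neumann algebras \cite{AAS}.

The purpose of this paper is to show that the second case is a limit of the
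first. There are three results.

\textbf{1. Approximation by finite coverings.} For every $X$ and $\alpha$ there
are finite coverings $\pi_j:Y_j\to X$ and flat line bundles $L_j$ of finite
order on $Y_j$ such that
\begin{equation}\label{i1}
\rho(A,\alpha)=\lim_{j\to\infty}\rho(\pi_j^!A,L_j)\in\R/\Z
\qquad\text{for all } A
\end{equation}
(Theorem \ref{cover}). Here $\pi_j^!A$ is the lift of $A$. No assumption is
made on the fundamental group. In particular, a common denominator of the
invariants of line bundles of finite order on the coverings of $X$ is a common
denominator of the invariants of all flat unitary bundles of all ranks.

Formula \eqref{i1} is not a consequence of continuity in $\alpha$. By Jordan's
theorem, a limit of $r$-dimensional representations with finite image has
virtually abelian image. The approximation takes place only in $K$-theory with
coefficients in $\R/\Z$.\vspace{1mm}

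\textbf{2. A universal limit formula.} Suppose that the holonomy matrices have
algebraic entries. Reduce them modulo a prime $\fP$ of $\Qb$ and take the Brauer
lift. This gives a virtual flat bundle $\beta_{\fP,u}(\alpha)$ with finite
holonomy. The parameter $u\in\Zh$ records how the roots of unity of the residue
field are identified with complex ones. We construct a single sequence
$(\fP_j,u_j)$ such that
\begin{equation}\label{i2}
\rho(A,\alpha)=\lim_{j\to\infty}\rho\bigl(A,\beta_{\fP_j,u_j}(\alpha)\bigr)
\qquad\text{for all } X,\ A,\ \alpha .
\end{equation}
We also describe all possible limits. They are exactly the natural additive
invariants that agree with $\rho$, up to Galois conjugation, on line bundles of
finite order (Theorem \ref{limit}). Non-unitary bundles are
included.\vspace{1mm}

\textbf{3. Equidistribution.} Fix $\alpha$. For all large primes and all $u$
close to $1$, the classes of the bundles $\beta_{\fP,u}(\alpha)$ in
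$K^{-1}(X;\R/\Z)$ lie on one coset of a torus $T_\alpha$. This coset passes
through the class of $\alpha$, and $T_\alpha$ is determined by $\det\alpha$ and
the Borel classes of the Galois conjugates of $\alpha$. Along a set of primes of
density one, the classes become uniformly distributed on the coset (Theorem
\ref{equi}).\vspace{1mm}

Let us indicate the origin of the methods. Deligne and Sullivan \cite{DS} used
reduction of the holonomy to trivialize a flat bundle topologically on a finite
covering. Brauer lifting entered topology in the work of Quillen \cite{Q1,Q2}.
The relation between $\rho$ and algebraic $K$-theory is developed in
\cite{Ka,JW,Bu}. The detection of $K$-theory classes of number fields by their
reductions, through Soul\'e's Chern classes and Chebotarev's theorem, is due to
Banaszak, Gajda, Kraso\'n and others \cite{BGK,Ba}; see also \cite{CGZ}. Lemma
\ref{order} below is a density-one variant of that argument. Liu \cite{Li}
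relates finite quotients to hyperbolic volume through $p$-adic regulators. The
approximation theorems in \cite{CG,WXY} concern $L^2$- and delocalized
$\eta$-invariants in towers of coverings, rather than the invariant of a given
finite-dimensional flat bundle. To our knowledge, the three results above are
new. In their proof, Suslin's theorem matches the torsion parts of the complex
and the finite invariants exactly, and the dependence on $u$ moves the remaining
part to any prescribed position.

The paper is organized as follows. In Sec.~\ref{s1} we introduce a group on
which all secondary invariants are characters, and we describe its structure.
Brauer lifts are treated in Sec.~\ref{s2}, and their behaviour for large primes
in Sec.~\ref{s3}. Formula \eqref{i2} and the equidistribution theorem are proved
in Sec.~\ref{s4}, and formula \eqref{i1} in Sec.~\ref{s5}. The last section
gives applications.

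Two questions are left open. We obtain no rate of convergence, and the $u_j$ are
found by an existence argument. Accordingly, our results do not decide whether
any particular invariant $\rho(A,\alpha)$ is irrational.

\section{Secondary classes of flat bundles}\label{s1}

Throughout, $X$ is a finite connected CW complex, and a flat bundle is
identified with its holonomy representation. Linear groups $GL$ carry the
discrete topology, and $\Qb\subset\C$. We write $K_*$ for complex $K$-homology
and $\Ka_i(R)=\pi_i(BGL(R)^+)$ for the algebraic $K$-groups of a commutative
ring $R$.\vspace{1mm}

\textbf{1. The Atiyah--Patodi--Singer class.} For a divisible group $D$, the
universal coefficient theorem gives $K^{-1}(X;D)=\Hom(K_1(X),D)$. In particular,
$K^{-1}(X;\R/\Z)$ is a compact abelian Lie group with Lie algebra
$H^{odd}(X;\R)$.

A representation $\alpha:\pi_1X\to GL_r(\C)$ defines a class
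\[
e(\alpha)\in K^{-1}(X;\C/\Z).
\]
We use the following known properties (see \cite[\S5]{APS3}, and \cite{Ka,JW}
for the non-unitary case).
\begin{itemize}
\item[(a)] The class is natural in $X$ and additive under direct sums. Hence it
extends to virtual representations.
\item[(b)] The Bockstein homomorphism $K^{-1}(X;\C/\Z)\to K^0(X)$ takes
$e(\alpha)$, up to a universal sign, to the class of the virtual bundle
$\alpha-r$.
\item[(c)] The class depends continuously on $\alpha$. (For two flat connections
on one bundle, the difference is represented by their Chern--Simons form.)
\item[(d)] If $\alpha$ is unitary, then $e(\alpha)\in K^{-1}(X;\R/\Z)$. If,
moreover, $X$ is a closed manifold and $[A]\in K_1(X)$ is the class of a
self-adjoint elliptic operator, then
\begin{equation}\label{aps}
\rho(A,\alpha)=e(\alpha)([A]).
\end{equation}
\end{itemize}
Formula \eqref{aps} is the index theorem for flat bundles. It fixes our choice
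of the sign of $e$.\vspace{1mm}

\textbf{2. The universal group.}

\begin{definition}
A \emph{secondary class} over $R$ is a rule that assigns to each $X$ and each
$\alpha:\pi_1X\to GL_r(R)$ an element $c(\alpha)\in K^{-1}(X;\R/\Z)$. It must
depend only on the conjugacy class of $\alpha$, be natural in $X$ and be
additive under direct sums.

A secondary class over $\Qb$ is \emph{of type} $u\in\Zh$ if
$c(\lambda)=e(\lambda^u)$ for every flat line bundle $\lambda$ of finite order.
\end{definition}

\begin{example}\label{types}
For each $t\in\R$, the rule $\re e+t\im e$ is a secondary class of type $1$. For
$\sigma\in\Gal(\Qb/\Q)$, the rule $\alpha\mapsto\re e(\alpha^\sigma)$ is of type
$\kappa(\sigma)$, where $\kappa$ is the cyclotomic character.
\end{example}

Let $\oplus:GL(R)\times GL(R)\to GL(R)$ be the block sum, and let $\cQ(R)$ be
the cokernel of
\begin{equation}\label{rel}
\oplus_*-\mathrm{pr}_{1*}-\mathrm{pr}_{2*}:
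K_1\bigl(BGL(R)\times BGL(R)\bigr)\longrightarrow K_1\bigl(BGL(R)\bigr).
\end{equation}
For $x\in K_1(X)$, denote the image of $\alpha_*x$ in $\cQ(R)$ by
$\langle x,\alpha\rangle$. This symbol is additive in both arguments.

Secondary classes over $R$ are the same as characters $c:\cQ(R)\to\R/\Z$, the
correspondence being $c(\alpha)(x)=c\langle x,\alpha\rangle$. Indeed, a
secondary class vanishes on trivial bundles because $K_1(pt)=0$. It therefore
gives compatible characters of the groups $K_1$ of the finite connected
subcomplexes of $BGL(R)$, and $K_1(BGL(R))$ is the direct limit of these groups.
Additivity means that the resulting character kills the image of \eqref{rel}.

The functor $\cQ$ commutes with direct limits of rings. The $K$-homology
fundamental class of $S^{2k-1}$ and the isomorphism
$K_1(BGL(R))\simeq K_1(BGL(R)^+)$ give natural Hurewicz homomorphisms
\[
h_k:\Ka_{2k-1}(R)\longrightarrow\cQ(R),\qquad k\ge1 .
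\]

\begin{lemma}\label{rational}
The mappings $h_k$ induce an isomorphism
$\bigoplus_{k\ge1}\Ka_{2k-1}(R)\otimes\Q\simeq\cQ(R)\otimes\Q$.
\end{lemma}

\begin{proof}
The block sum makes $BGL(R)^+$ a connected, homotopy associative and homotopy
commutative $H$-space. By the Milnor--Moore theorem \cite{MM}, its rational
homology is the free graded commutative algebra on its rational homotopy groups.
The Chern character identifies $K_1\otimes\Q$ with the odd part of this algebra.
By the K\"unneth formula, it identifies the rational image of \eqref{rel} with
the decomposable elements of odd degree.
\end{proof}

\textbf{3. Elements of finite order.} We need Suslin's theorem \cite{Su1,Su2}:
the natural mapping $BGL(\Qb)^+\to BU$ induces isomorphisms of homology and
homotopy groups with finite coefficients. In particular, the groups
$\Ka_{2k-1}(\Qb)$ are divisible.

\begin{lemma}\label{torsion}
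Each element of finite order in $\cQ(\Qb)$ is a finite sum
$\sum_i\langle x_i,\lambda_i\rangle$, where the $\lambda_i$ are flat line
bundles of finite order.
\end{lemma}

\begin{proof}
Put $Y=BGL(\Qb)$. For every prime $\ell$, the homology of $Y\times Y$ with
coefficients in $\Z/\ell$ lies in even degrees. The Atiyah--Hirzebruch spectral
sequence gives $K_1(Y\times Y;\Z/\ell)=0$. Thus $K_1(Y\times Y)$ is divisible,
and so is the image of \eqref{rel}. It follows that an element of $\cQ(\Qb)$
killed by $m$ lifts to an element $y\in K_1(Y)$ killed by $m$. Then $y$ is the
Bockstein image of an element of $K_0(Y;\Z/m)$.

Let $\mu_\infty$ be the group of all roots of unity, and let
$\Delta\subset GL(\Qb)$ be the group of diagonal matrices with entries in
$\mu_\infty$. The mapping $B\mu_\infty\to BU(1)$ is an isomorphism in homology
with coefficients in $\Z/m$, and $BU(1)^r\to BU(r)$ is surjective in this
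homology. By Suslin's theorem, $H_*(B\Delta;\Z/m)\to H_*(Y;\Z/m)$ is therefore
surjective. Both sides lie in even degrees, so both spectral sequences
degenerate and $K_0(B\Delta;\Z/m)\to K_0(Y;\Z/m)$ is surjective.

Consequently, $y$ comes from a finite connected subcomplex of $B\Delta$. Its
image in $\cQ(\Qb)$ has the form
$\langle x,\lambda_1\oplus\dots\oplus\lambda_r\rangle
=\sum_i\langle x,\lambda_i\rangle$.
\end{proof}

\section{Brauer lifts}\label{s2}

\textbf{1. Definition.} By a \emph{prime of} $\Qb$ we mean a maximal ideal $\fP$
of the ring of all algebraic integers. Its residue field is $\Fb$, and $p$
always denotes the residue characteristic. Reduction identifies the roots of
unity of order prime to $p$ with $\Fb^\times$. Let
$\tau:\Fb^\times\to\C^\times$ be the inverse mapping.

Let $u\in\Zh$. A representation $\bar\alpha:\pi_1X\to GL_r(\Fb)$ has finite
image. If $\zeta_1(g),\dots,\zeta_r(g)$ are the eigenvalues of $\bar\alpha(g)$,
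then by Green's theorem \cite{Gr} the function
\[
g\longmapsto\sum_{i=1}^r\tau(\zeta_i(g))^u
\]
is the character of a virtual complex representation of that image. This
virtual representation has dimension $r$ and is called the \emph{Brauer lift} of
$\bar\alpha$.

From now on, $R=\mathcal{O}_F[1/N]$ for a number field $F\subset\Qb$. Every
representation $\alpha$ of $\pi_1X$ over $\Qb$ is defined over such a ring. For
$p\nmid N$, let $\beta_{\fP,u}(\alpha)$ be the Brauer lift of the reduction of
$\alpha$ modulo $\fP$, and put
\[
b_{\fP,u}(\alpha)=e\bigl(\beta_{\fP,u}(\alpha)\bigr).
\]
This is a secondary class over $R$. As a character of $\cQ(R)$, it factors
through a character of $\cQ(\Fb)$, which we denote by the same symbol. Its
values lie in $\Q/\Z$, since $K_1(BG)$ is a torsion group for finite $G$. If
$\lambda$ is a line bundle of finite order prime to $p$, then
\begin{equation}\label{line}
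b_{\fP,u}(\lambda)=e(\lambda^u).
\end{equation}

\textbf{2. Values on spheres.} We recall Quillen's results \cite{Q1,Q2}. The
group $\Ka_{2k-1}(\mathbb{F}_q)$ is cyclic of order $q^k-1$ and injects into
$\Ka_{2k-1}(\Fb)$. Brauer lifting defines a mapping
\[
\phi:BGL(\Fb)^+\longrightarrow BU ,
\]
which induces an isomorphism in cohomology with coefficients in $\Z/\ell$ for
$\ell\ne p$. Both spaces are simple, so $\phi$ also induces isomorphisms of the
groups $\pi_{2k}(\,\cdot\,;\Z/\ell)$, $k\ge2$.

\begin{lemma}\label{sphere}
Let $a\in\Ka_{2k-1}(\Fb)$. Then
\[
b_{\fP,u}(h_ka)=u^k\,b_{\fP,1}(h_ka)\in\Q/\Z .
\]
Every odd prime that divides the order of $a$ divides the order of
$b_{\fP,1}(h_ka)$.
\end{lemma}

\begin{proof}
Let $m$ be the order of $a$. Extend $a$ to a mapping $g$ of the Moore space
$P=S^{2k-1}\cup_me^{2k}$ to $BGL(\Fb)^+$. It factors through the plus
construction $B^+$ of a finite skeleton $B$ of $BG$, where
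$G=GL_s(\mathbb{F}_q)$ for some $s\ge3$ and $q$. Let $\beta_u$ be the Brauer
lift of the tautological representation of $G$. Since $B\to B^+$ is a homology
equivalence, we can regard $e(\beta_u)$ and $\beta_u-s$ as classes on $B^+$.

The number $b_{\fP,u}(h_ka)$ is the value of $g^*e(\beta_u)$ on the generator
$[S^{2k-1}]$ of $K_1(P)=\Z/m$. The Bockstein homomorphism
$K^{-1}(P;\C/\Z)\to\widetilde K^0(P)$ is an isomorphism. By property (b), our
number therefore corresponds to $g^*(\beta_u-s)$ under an isomorphism
$\frac1m\Z/\Z\simeq\widetilde K^0(P)$ that does not depend on $u$.

Choose a positive integer $w\equiv u\pmod{m|G|}$. Comparing characters, we get
$\beta_u=\psi^w\beta_1$, where $\psi^w$ is the Adams operation. The group
$\widetilde K^0(P)$ is a quotient of $\widetilde K^0(S^{2k})$, so $\psi^w$ acts
on it by $w^k$. This proves the first assertion.

For the second, replace $a$ by a multiple, so that its order $m=\ell$ is an odd
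prime. Necessarily $\ell\ne p$. We must show that $g^*(\beta_1-s)\ne0$. For
$k=1$, the determinant of this class is the flat line bundle on $P$ with
holonomy $\tau(a)$, and its Chern class in $H^2(P;\Z)=\Z/\ell$ is non-zero. For
$k\ge2$, the mapping $g$ is a non-zero element of
$\pi_{2k}(BGL(\Fb)^+;\Z/\ell)$. Hence $\phi g$ is non-zero in
$\pi_{2k}(BU;\Z/\ell)=\widetilde K^0(P)$.
\end{proof}

\section{Reduction modulo large primes}\label{s3}

\textbf{1. Orders of reductions.} Densities of sets of primes of $F$ are natural
densities, the primes being ordered by norm.

\begin{lemma}\label{order}
Let $a\in\Ka_{2k-1}(R)$ have infinite order, and let $\ell_0$ be any number. For
a set of primes $\fp$ of $F$ of density one, the order of the image of $a$ in
$\Ka_{2k-1}(R/\fp)$ has a prime divisor greater than $\ell_0$.
\end{lemma}

\begin{proof}
1) For an odd prime $\ell$, Soul\'e \cite{So1} constructed homomorphisms
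\[
\Ka_{2k-1}(S)\longrightarrow H^1_{\text{\'et}}(S,\mu_\ell^{\otimes k}),
\]
natural in the $\Z[1/\ell]$-algebra $S$. For $S=F$ and all sufficiently large
$\ell$, the kernel is $\ell\Ka_{2k-1}(F)$. For $k=1$ this is Kummer theory. For
$k\ge2$ it follows from the isomorphism
$\Ka_{2k-1}(F)\otimes\Z_\ell\simeq H^1(F,\Z_\ell(k))$; see \cite{So1,So2} and
\cite[VI.8]{We}.

The element $a$ is divisible in $\Ka_{2k-1}(F)$ by only finitely many primes.
Indeed, for $k=1$ it is an element of $\Ka_1(R)=R^\times$ that is not a root of
unity. For $k\ge2$ the group $\Ka_{2k-1}(R)=\Ka_{2k-1}(F)$ is finitely
generated \cite{We}.

From now on, let $\ell>\max(\ell_0,k+1)$ be unramified in $F$ and so large that
the class of $a$ in $H^1(F,\mu_\ell^{\otimes k})$ is non-zero.

2) This class is unramified outside $N\ell$. Since $[F(\mu_\ell):F]=\ell-1$ is
prime to $\ell$, it restricts to a non-zero homomorphism
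$\Gal(\Qb/F(\mu_\ell))\to\mu_\ell^{\otimes k}$. The fixed field $F_\ell$ of the
kernel is Galois over $F$. Its group $G_\ell$ has order $\ell(\ell-1)$ and
contains the normal subgroup
\[
C_\ell=\Gal(F_\ell/F(\mu_\ell))\simeq\mu_\ell^{\otimes k}.
\]
The action of $G_\ell$ on $C_\ell$ is non-trivial because $\ell>k+1$. Hence
$C_\ell$ is the commutator subgroup of $G_\ell$.

Suppose that $\fp\nmid N\ell$ and that the Frobenius class of $\fp$ lies in
$C_\ell\setminus\{1\}$. By naturality, the reduction of $a$ then has non-zero
image in $H^1(R/\fp,\mu_\ell^{\otimes k})$. Thus $\ell$ divides the order of the
reduction. The set $C_\ell\setminus\{1\}$ makes up the fraction $1/\ell$ of
$G_\ell$.

3) These conditions are independent for different $\ell$. To see this, take
finitely many of our primes, and let $H\subset\prod G_\ell$ be the Galois group
of the compositum of the $F_\ell$. It maps onto $\prod G_\ell/C_\ell$, because
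the $\ell$ are unramified in $F$. Its commutator subgroup maps onto each
$C_\ell$, and so equals $\prod C_\ell$, the orders being coprime. Hence
$H=\prod G_\ell$.

By Chebotarev's theorem, the primes $\fp$ that satisfy none of the conditions
have density $\prod(1-1/\ell)$. This product can be made arbitrarily small.
\end{proof}

\textbf{2. An exponential integral.} Put
$U_m=\{u\in\Zh:\ u\equiv1\pmod m\}$. Cosets of $U_m$ carry their invariant
probability measure.

\begin{lemma}\label{weil}
Let $c_1,\dots,c_n\in\Q/\Z$. Suppose that a prime $\ell>n$ with $\ell\nmid m$
divides the order of some $c_k$. Then for every coset $V$ of $U_m$
\[
\Bigl|\int_V\exp\Bigl(2\pi i\sum_{k=1}^nc_ku^k\Bigr)du\Bigr|
\le\frac{2n}{\sqrt\ell}.
\]
\end{lemma}

\begin{proof}
Decompose the $c_k$ into primary components. The integral becomes a product over
primes of integrals of modulus at most one. The factor at $\ell$ is the mean of
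$\exp(2\pi if(u)/\ell^s)$ over $\Z_\ell^\times$. Here $s\ge1$, and $f$ is an
integer polynomial of degree at most $n$ with $f(0)=0$ and
$f\not\equiv0\pmod\ell$.

If $s=1$, Weil's estimate \cite{Wl} bounds the mean by
$((n-1)\sqrt\ell+1)/(\ell-1)$. If $s\ge2$, then
\[
f(u+\ell^{s-1}v)\equiv f(u)+\ell^{s-1}vf'(u)\pmod{\ell^s}.
\]
Averaging over $v$, we see that only the $u$ with $f'(u)\equiv0\pmod\ell$
contribute. Since $\ell>n$, the polynomial $f'$ is non-zero modulo $\ell$, and
these $u$ have measure at most $(n-1)/(\ell-1)$.
\end{proof}

\textbf{3. The limit measure.} Let $\Gamma$ be a finitely generated abelian
group and $f:\Gamma\to\cQ(R)$ a homomorphism. Put
\[
\Lambda=\{x\in\Gamma:\ f(x)\text{ has finite order in }\cQ(\Qb)\}.
\]
The group $\Gamma/\Lambda$ is torsion-free, so the annihilator
$\Lambda^\perp\subset\Hom(\Gamma,\R/\Z)$ is a torus.

\begin{proposition}\label{key}
There are integers $m,p_0$ and a set $\mathcal{P}$ of primes of $F$ of density
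one with the following properties. Let $c$ be a secondary class over $\Qb$ of
type $u_0$.

\emph{1)} If $p>p_0$ and $u\in u_0U_m$, then
$b_{\fP,u}\circ f\in c\circ f+\Lambda^\perp$.

\emph{2)} Let $\fP$ lie over a prime in $\mathcal{P}$, and let $p\to\infty$.
Then the image of the measure on $u_0U_m$ under $u\mapsto b_{\fP,u}\circ f$
converges weakly to the invariant probability measure on
$c\circ f+\Lambda^\perp$.
\end{proposition}

\begin{proof}
Any given equality in $\cQ(\Qb)$ already holds in $\cQ(R')$ for some
$R'=\mathcal{O}_{F'}[1/N']$. We may therefore apply $b_{\fP,u}$ to it whenever
$p$ is large enough.

1) Let $x\in\Lambda$. By Lemma \ref{torsion},
$f(x)=\sum_i\langle x_i,\lambda_i\rangle$ in $\cQ(\Qb)$. If $p$ is large and
$u\equiv u_0$ modulo the orders of the $\lambda_i$, then \eqref{line} gives
\[
b_{\fP,u}(f(x))=\sum_ie(\lambda_i^{u_0})(x_i)=\sum_ic(\lambda_i)(x_i)=c(f(x)).
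\]
Choose $m$ and $p_0$ that serve a finite set of generators of $\Lambda$. This
proves the first assertion.

2) Let $x\notin\Lambda$. By Lemma \ref{rational}, there are an integer $d\ge1$
and elements $a_k\in\Ka_{2k-1}(R)$, $1\le k\le n$, with
$df(x)=\sum_kh_ka_k$. At least one of them, say $a_{k_0}$, has infinite order.
Choose $a_k'\in\Ka_{2k-1}(\Qb)$ with $da_k'=a_k$. The element
$f(x)-\sum_kh_ka_k'$ has finite order, and Lemma \ref{torsion} gives
\[
f(x)=\sum_{k=1}^nh_ka_k'+\sum_i\langle x_i,\lambda_i\rangle
\quad\text{in }\cQ(\Qb).
\]
By Lemma \ref{sphere}, for large $p$ we obtain
\begin{equation}\label{phase}
b_{\fP,u}(f(x))=\sum_{k=1}^nc_ku^k+\sum_ie(\lambda_i^u)(x_i),
\qquad c_k=b_{\fP,1}(h_ka_k').
\end{equation}
Let $m'$ be a common multiple of $m$ and the orders of the $\lambda_i$. The last
sum in \eqref{phase} is constant on the cosets of $U_{m'}$.

Take an integer $\ell_0>\max(2,n,m')$. Let $\mathcal{P}(x,\ell_0)$ be the set of
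density one given by Lemma \ref{order} for $a_{k_0}$, and let $\fP$ lie over a
prime in this set. Then some prime $\ell>\ell_0$ divides the order of the image
of $a_{k_0}$ in $\Ka_{2k_0-1}(\Fb)$. By Lemma \ref{sphere}, it divides the order
of $dc_{k_0}$, and hence that of $c_{k_0}$. Applying Lemma \ref{weil} to each
coset of $U_{m'}$ in $u_0U_m$, we find
\begin{equation}\label{fourier}
\Bigl|\int_{u_0U_m}\exp\bigl(2\pi i\,b_{\fP,u}(f(x))\bigr)du\Bigr|
\le\frac{2n}{\sqrt{\ell_0}}.
\end{equation}

3) The sets $\mathcal{P}(x,\ell_0)$ form a countable family
$\mathcal{P}_1,\mathcal{P}_2,\dots$. Choose numbers $t_1<t_2<\dots$ tending to
infinity such that, for every $t\ge t_j$, the set
$\mathcal{P}_1\cap\dots\cap\mathcal{P}_j$ contains at least the fraction $1-1/j$
of the primes of norm at most $t$. Let $\mathcal{P}$ coincide with this
intersection on the norms in $[t_j,t_{j+1})$. Then $\mathcal{P}$ has density
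one, and each $\mathcal{P}\setminus\mathcal{P}_j$ is finite.

Consider the Fourier coefficient of our measure at $x\in\Gamma$. For
$x\in\Lambda$ it equals $\exp(2\pi i\,c(f(x)))$ by step 1). For $x\notin\Lambda$
it tends to zero along $\mathcal{P}$ by \eqref{fourier}. These limits are the
Fourier coefficients of the invariant measure on $c\circ f+\Lambda^\perp$, and
Weyl's criterion completes the proof.
\end{proof}

\section{The limit formula}\label{s4}

\textbf{1. Limits of Brauer lifts.}

\begin{theorem}\label{limit}
For a secondary class $c$ over $\Qb$, the following are equivalent.

\emph{1)} There is a sequence $(\fP_j,u_j)$, with residue characteristics
tending to infinity, such that
\[
c(\alpha)=\lim_{j\to\infty}e\bigl(\beta_{\fP_j,u_j}(\alpha)\bigr)
\in K^{-1}(X;\R/\Z)
\]
for every $X$ and every $\alpha:\pi_1X\to GL_r(\Qb)$.

\emph{2)} The class $c$ is of type $u$ for some $u\in\Zh$.

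In particular, such a sequence exists for $c=\re e$, and for this sequence
\eqref{i2} holds for all unitary bundles with algebraic holonomy.
\end{theorem}

\begin{proof}
Assume 1). Since $\Zh$ is compact, we may pass to a subsequence with
$u_j\to u$. Then \eqref{line} shows that $c$ is of type $u$.

Assume 2). Up to homotopy equivalence there are only countably many pairs
$(X,\alpha)$. List them as $(X_i,\alpha_i)$, $i\ge1$, and fix a metric on each
compact group $K^{-1}(X_i;\R/\Z)$. For a given $j$, choose a ring $R$ over which
$\alpha_1,\dots,\alpha_j$ are defined. Apply Proposition \ref{key} to
\[
\Gamma=\bigoplus_{i\le j}K_1(X_i),\qquad
f(x_1,\dots,x_j)=\sum_{i\le j}\langle x_i,\alpha_i\rangle .
\]
The point $c\circ f$ belongs to the support of the limit measure. Hence there is
a pair $(\fP_j,u_j)$ of residue characteristic greater than $j$ such that
$b_{\fP_j,u_j}(\alpha_i)$ is within $1/j$ of $c(\alpha_i)$ for all $i\le j$.
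This is the required sequence.

The last assertion follows from Example \ref{types} and \eqref{aps}.
\end{proof}

\textbf{2. The torus of a flat bundle.} For $k\ge2$, let
$\Bo_k\in H^{2k-1}(BGL(\C);\R)$ be the Borel class. It is primitive, that is,
additive under direct sums. Borel's theorem \cite{Bo} says that an element of
$\Ka_{2k-1}(\Qb)\otimes\Q$ is zero if $\Bo_k$ vanishes on all its Galois
conjugates.

\begin{definition}
For $\alpha:\pi_1X\to GL_r(\Qb)$, let $V_\alpha\subset H^{odd}(X;\R)$ be the
smallest subspace defined over $\Q$ that contains the classes
\[
\Bo_k(\alpha^\sigma)\quad\bigl(k\ge2,\ \sigma\in\Gal(\Qb/\Q)\bigr),\qquad
\varphi\circ\det\alpha\quad\bigl(\varphi\in\Hom(\Qb^\times,\Q)\bigr).
\]
The latter are viewed as elements of $H^1(X;\Q)$. Let
$T_\alpha\subset K^{-1}(X;\R/\Z)$ be the torus with Lie algebra $V_\alpha$.
\end{definition}

\begin{theorem}\label{equi}
Let $\alpha:\pi_1X\to GL_r(F)$ be a representation over a number field. There is
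an integer $m$ such that
\[
e\bigl(\beta_{\fP,u}(\alpha)\bigr)\in\re e(\alpha)+T_\alpha
\]
for all $u\in U_m$ and all $\fP$ of sufficiently large residue characteristic.
As $\fP\cap F$ tends to infinity in a suitable set of density one, these
classes, with $u$ ranging over $U_m$, become uniformly distributed on the coset.
\end{theorem}

\begin{proof}
Apply Proposition \ref{key} with $\Gamma=K_1(X)$, $f(x)=\langle x,\alpha\rangle$
and $c=\re e$. It remains to check that $\Lambda^\perp=T_\alpha$.

Let $a_k\in\Ka_{2k-1}(\Qb)\otimes\Q$ be the components of
$\langle x,\alpha\rangle$ given by Lemma \ref{rational}. Thus $a_k$ is the part
of degree $2k-1$ of $\alpha_*\ch x$, taken modulo decomposable elements. The
element $a_1\in\Qb^\times\otimes\Q$ is the image of the part of degree one of
$\ch x$ under $\det\alpha$. For $k\ge2$, the primitive class $\Bo_k$ kills
decomposable elements, so its value on $\sigma(a_k)$ equals the value of
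$\Bo_k(\alpha^\sigma)$ on $\ch x$. By Borel's theorem, $x\in\Lambda$ if and only
if the rational class $\ch x$ annihilates all the classes that define
$V_\alpha$. This is equivalent to annihilating $V_\alpha$ itself. Hence the
torus $\Lambda^\perp$ has Lie algebra $V_\alpha$.
\end{proof}

\section{Line bundles on finite coverings}\label{s5}

We now allow arbitrary holonomy and replace Brauer lifts by line bundles.
Coverings need not be connected.

Let $\pi:Y\to X$ be a finite covering and $L$ a flat line bundle of finite order
on $Y$. The direct image $\pi_!L$ is a flat bundle on $X$ with finite holonomy.
Put
\[
e(\pi,L)=e(\pi_!L)-e(\pi_!1)\in K^{-1}(X;\Q/\Z).
\]
Suppose that $X$ is a closed manifold. If $A$ is not differential, we take its
Schwartz kernel to be supported near the diagonal, so that the lift $\pi^!A$ is
defined. As in \cite{SS}, sections on $Y$ are identified with sections of the
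direct image on $X$, and this takes $\pi^!A\otimes1_L$ to $A\otimes1_{\pi_!L}$.
Hence \eqref{aps} gives
\begin{equation}\label{push}
e(\pi,L)([A])=\eta(\pi^!A\otimes1_L)-\eta(\pi^!A)=\rho(\pi^!A,L).
\end{equation}

\begin{theorem}\label{cover}
For every representation $\alpha:\pi_1X\to GL_r(\C)$ there are finite coverings
$\pi_j:Y_j\to X$ and flat line bundles $L_j$ of finite order on $Y_j$ such that
\[
\re e(\alpha)=\lim_{j\to\infty}e(\pi_j,L_j)\in K^{-1}(X;\R/\Z).
\]
If $X$ is a closed manifold and $\alpha$ is unitary, then \eqref{i1} holds for
every self-adjoint elliptic operator $A$ of positive order.
\end{theorem}

\begin{proof}
1) The representations of $\pi_1X$ in $GL_r(\C)$ are the complex points of an
affine variety defined over $\Q$. Its $\Qb$-points are dense in the classical
topology. By property (c) and Theorem \ref{limit}, we get
\begin{equation}\label{virtual}
\re e(\alpha)=\lim_{j\to\infty}e(\beta_j),
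\end{equation}
where each $\beta_j$ is a virtual representation of dimension $r$ of a finite
quotient of $\pi_1X$.

2) Let $\beta$ be such a virtual representation of a finite quotient $G$.
Brauer's induction theorem for virtual representations of dimension zero
\cite[Proposition 1.5]{De} gives
\[
\beta-r=\sum_in_i\Ind_{H_i}^G(\lambda_i-1),\qquad n_i\in\Z,
\]
where the $\lambda_i$ are one-dimensional characters of subgroups $H_i$. The
pair $(H_i,\lambda_i)$ defines a finite covering $\varpi_i$ of $X$ with a flat
line bundle on it, and
\[
e(\beta)=\sum_in_i\,e(\varpi_i,\lambda_i).
\]
Each class $e(\varpi_i,\lambda_i)$ has finite order, so in the last equality we
can replace the $n_i$ by positive integers. Taking the disjoint union of $n_i$
copies of the $i$th covering, over all $i$, we obtain a pair $(\pi,L)$ with
$e(\beta)=e(\pi,L)$. Together with \eqref{virtual} and \eqref{push}, this proves
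the theorem.
\end{proof}

\begin{remark}
The untwisted defects $e(\pi_!1)$ alone would not suffice. On the circle,
$e(\alpha)$ is the argument of $\det\alpha$ divided by $\pm2\pi$ for unitary
$\alpha$, and a permutation representation has determinant $\pm1$.
\end{remark}

\section{Applications}\label{s6}

\textbf{1. Denominators.} For a fixed operator $A$, let $H(A)\subset\Q/\Z$ be
the set of all numbers $\rho(\pi^!A,L)$, where $L$ has finite order. Disjoint
unions show that it is closed under addition. Since its elements have finite
order, it is a subgroup.

\begin{proposition}
The set of all invariants $\rho(A,\alpha)$, where $\alpha$ ranges over the flat
unitary bundles of all ranks, contains $H(A)$ and lies in the closure of $H(A)$.
In particular, if $mH(A)=0$, then $m\rho(A,\alpha)=0$ for every $\alpha$.
\end{proposition}

\begin{proof}
If $n$ is the order of $\rho(A,\pi_!1)$, then
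$\rho(\pi^!A,L)=\rho\bigl(A,\pi_!L\oplus(n-1)\pi_!1\bigr)$. The second inclusion
is \eqref{i1}.
\end{proof}

\textbf{2. The fractional part of $\eta$ as a limit of indices.} Let $X$ be a
closed odd-dimensional $spin^c$ manifold, and let $A$ be its Dirac operator with
coefficients in a bundle $E$.

\begin{proposition}
For every flat unitary bundle $\alpha$ on $X$ there are compact $spin^c$
manifolds $W_j$ and virtual flat bundles $\gamma_j$ on $W_j$ with the following
properties. The boundary of $W_j$ consists of $n_j$ copies of $X$. The bundle
$\gamma_j$ has rank zero, finite holonomy and the same restriction to all these
copies. Finally,
\[
\rho(A,\alpha)=-\lim_{j\to\infty}\frac1{n_j}
\ind\bigl(D_j\otimes1_{\gamma_j},\Pi_+\bigr)\in\R/\Z .
\]
Here $D_j$ is a twisted Dirac operator on $W_j$ with tangential operator $A$,
and $\Pi_+$ is the spectral boundary condition.
\end{proposition}

\begin{proof}
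Take $\beta_j$ from \eqref{virtual}, and let $G_j$ be the corresponding finite
quotient. The odd $spin^c$ bordism groups of $BG_j\times BU(\mathrm{rk}\,E)$ are
torsion groups. Hence some number $n_j$ of copies of $X$ bound a manifold $W_j$
over which $E$ and the $G_j$-covering extend. Put $\gamma_j=\beta_j-r$. In the
Atiyah--Patodi--Singer formula \cite{APS1} the local terms cancel, because
$\gamma_j$ is flat of rank zero. The index divided by $n_j$ is therefore
congruent to $-\rho(A,\beta_j)$ modulo $\Z$.
\end{proof}

Only the residue of the index modulo $n_j$ enters this formula. That residue is
computed topologically by the theorem of Freed and Melrose \cite{FM}.\vspace{1mm}

\textbf{3. When no limit is needed.}

\begin{proposition}
For $\alpha:\pi_1X\to GL_r(F)$, the following are equivalent.

\emph{1)} $\det\alpha$ has finite image and $\Bo_k(\alpha^\sigma)=0$ for all
$k\ge2$ and all $\sigma$.

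\emph{2)} The classes $e(\beta_{\fP,u}(\alpha))$, $u\in\Zh$, have bounded order
for $\fP$ lying over a set of primes of $F$ of positive upper density.

If these conditions hold, then
$e(\alpha^\sigma)=e(\beta_{\fP,\kappa(\sigma)}(\alpha))$ for all $\sigma$ and
all $\fP$ of sufficiently large residue characteristic.
\end{proposition}

\begin{proof}
Condition 1) says that $T_\alpha=0$, that is, all $\langle x,\alpha\rangle$ have
finite order in $\cQ(\Qb)$. In this case $\im e(\alpha^\sigma)=0$, and the
orders of the classes $e(\alpha^\sigma)$ are bounded. The asserted equality
follows from the first part of Proposition \ref{key} and Example \ref{types}.
Since $\kappa$ is surjective, it implies 2).

Conversely, assume 2). The given set of primes has infinite intersection with
any set of density one. So the invariant measure on a coset of $T_\alpha$ is, by
Theorem \ref{equi}, a limit of measures carried by one finite set. Hence
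$T_\alpha=0$.
\end{proof}

\begin{example}
Let $X$ be a closed oriented hyperbolic $3$-manifold, and let $\alpha$ be a lift
of its holonomy to $SL_2(\C)$. After conjugation, $\alpha$ is defined over a
number field. The value of $\Bo_2(\alpha)$ on $[X]$ is a non-zero multiple of
the volume, so $T_\alpha$ is the circle with Lie algebra $H^3(X;\R)$. Let $A$ be
the Dirac operator. Along a set of primes of density one, the rational numbers
$\rho(A,\beta_{\fP,u}(\alpha))$, $u\in U_m$, become uniformly distributed in
$\R/\Z$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AAS} P.~Antonini, S.~Azzali, G.~Skandalis, Flat bundles, von Neumann
algebras and $K$-theory with $\R/\Z$-coefficients, \emph{J. K-Theory}
\textbf{13} (2014), 275--303.

\bibitem{APS1} M.~Atiyah, V.~Patodi, I.~Singer, Spectral asymmetry and
Riemannian geometry~I, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{77}
(1975), 43--69.

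\bibitem{APS3} M.~Atiyah, V.~Patodi, I.~Singer, Spectral asymmetry and
Riemannian geometry~III, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{79}
(1976), 71--99.

\bibitem{BGK} G.~Banaszak, W.~Gajda, P.~Kraso\'n, Detecting linear dependence by
reduction maps, \emph{J. Number Theory} \textbf{115} (2005), 322--342.

\bibitem{Ba} S.~Bara\'nczuk, On reduction maps and support problem in $K$-theory
and abelian varieties, \emph{J. Number Theory} \textbf{119} (2006), 1--17.

\bibitem{Bo} A.~Borel, Stable real cohomology of arithmetic groups, \emph{Ann.
Sci. \'Ecole Norm. Sup.} \textbf{7} (1974), 235--272.

\bibitem{Bu} U.~Bunke, On the topological contents of $\eta$-invariants,
arXiv:1103.4217.

\bibitem{CGZ} F.~Calegari, S.~Garoufalidis, D.~Zagier, Bloch groups, algebraic
$K$-theory, units, and Nahm's conjecture, arXiv:1712.04887.

\bibitem{CG} J.~Cheeger, M.~Gromov, Bounds on the von Neumann dimension of
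$L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds, \emph{J.
Differential Geom.} \textbf{21} (1985), 1--34.

\bibitem{De} P.~Deligne, Les constantes des \'equations fonctionnelles des
fonctions $L$, in: \emph{Lecture Notes in Math.} \textbf{349}, Springer, 1973,
501--597.

\bibitem{DS} P.~Deligne, D.~Sullivan, Fibr\'es vectoriels complexes \`a groupe
structural discret, \emph{C. R. Acad. Sci. Paris} \textbf{281} (1975),
1081--1083.

\bibitem{FM} D.~Freed, R.~Melrose, A mod $k$ index theorem, \emph{Invent. Math.}
\textbf{107} (1992), 283--299.

\bibitem{Gr} J.~A.~Green, The characters of the finite general linear groups,
\emph{Trans. Amer. Math. Soc.} \textbf{80} (1955), 402--447.

\bibitem{JW} J.~Jones, B.~Westbury, Algebraic $K$-theory, homology spheres, and
the $\eta$-invariant, \emph{Topology} \textbf{34} (1995), 929--957.

\bibitem{Ka} M.~Karoubi, \emph{Homologie cyclique et $K$-th\'eorie},
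Ast\'erisque \textbf{149}, 1987.

\bibitem{Li} Y.~Liu, Finite quotients, arithmetic invariants, and hyperbolic
volume, arXiv:2105.01022.

\bibitem{MM} J.~Milnor, J.~Moore, On the structure of Hopf algebras, \emph{Ann.
of Math.} \textbf{81} (1965), 211--264.

\bibitem{Q1} D.~Quillen, The Adams conjecture, \emph{Topology} \textbf{10}
(1971), 67--80.

\bibitem{Q2} D.~Quillen, On the cohomology and $K$-theory of the general linear
groups over a finite field, \emph{Ann. of Math.} \textbf{96} (1972), 552--586.

\bibitem{SS} A.~Yu.~Savin, B.~Yu.~Sternin, Index defects in the theory of
non-local boundary value problems and the $\eta$-invariant, \emph{Sb. Math.}
\textbf{195} (2004), 1321--1358.

\bibitem{So1} C.~Soul\'e, $K$-th\'eorie des anneaux d'entiers de corps de
nombres et cohomologie \'etale, \emph{Invent. Math.} \textbf{55} (1979),
251--295.

\bibitem{So2} C.~Soul\'e, On higher $p$-adic regulators, in: \emph{Lecture Notes
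in Math.} \textbf{854}, Springer, 1981, 372--401.

\bibitem{Su1} A.~Suslin, On the $K$-theory of algebraically closed fields,
\emph{Invent. Math.} \textbf{73} (1983), 241--245.

\bibitem{Su2} A.~Suslin, On the $K$-theory of local fields, \emph{J. Pure Appl.
Algebra} \textbf{34} (1984), 301--318.

\bibitem{WXY} J.~Wang, Z.~Xie, G.~Yu, Approximations of delocalized eta
invariants by their finite analogues, arXiv:2003.03401.

\bibitem{We} C.~Weibel, \emph{The $K$-book}, Graduate Studies in Mathematics
\textbf{145}, Amer. Math. Soc., 2013.

\bibitem{Wl} A.~Weil, On some exponential sums, \emph{Proc. Nat. Acad. Sci. USA}
\textbf{34} (1948), 204--207.

\end{thebibliography}

\end{document}
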